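# Generalization in Hopfield Models of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the fixed points of a Hopfield network of order $d$ trained on distorted copies of one standard. Litinskii's theorem for $d=2$ extends to every real $d\ge2$ and fails for $0<d<2$. We then allow binary copies with any number of errors, weighted by their distance from the standard. At every even order the learned functional has no more peaks than the weights have, and no other order has this property. In particular, at even order a Hamming sphere, shell or ball of examples produces no spurious fixed points, whatever the size of the network.

## Basic Model

Given patterns $\vec s^{\,(l)}\in\mathbb R^n$, we maximize

$$F(\vec\sigma)=\sum_l f\big((\vec s^{\,(l)},\vec\sigma)\big),\qquad f(t)=|t|^d,\qquad \vec\sigma\in\{\pm1\}^n. \tag{1}$$

The order $d=2$ gives the Hopfield model. Higher even orders give dense associative memories [5].

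A *ground state* is a global maximum of $F$. A *fixed point* is a configuration at which no single flip increases $F$. It is *spurious* if it is not a ground state.

> In the Basic Model the standard is $\vec\varepsilon=(1,\dots,1)$, and the network sees only the copies
> $$\vec s^{\,(l)}=\vec\varepsilon-x\vec e_l,\qquad l=1,\dots,p.$$
> Here $\vec e_l$ is a unit coordinate vector, $x$ is real, $1\le p\le n$ and $q=n-p$.

Any other binary standard reduces to this one by changes of sign.

Litinskii solved the case $d=2$ [1,2]. His extensions cover disjoint blocks of errors, rotations, thresholds, unequal distortions and additive matrices [1,3,4]. All of them use the quadratic form of $F$.

Learning from random examples, studied for $d=2$ by Fontanari [6], has been treated in dense networks under replica symmetry [7] and in the exponential network by signal-to-noise estimates [8]. Those analyses allow many standards, but they concern large networks and do not list the fixed points. We keep one standard and obtain exact statements for finite $n$.

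## Main Results

In items 1°–3° we assume $d\ge2$, so $f$ is strictly convex and twice continuously differentiable.

**1°. Reduction to one sequence.** Let $M=\sum_i\sigma_i$, and let $k$ count the minus signs among the first $p$ coordinates. Then

$$F=\Phi(k,M)=(p-k)f(M-x)+kf(M+x).$$

Put $g(t,x)=f(t+x)-f(t-x)$, so that $\Phi(k+1,M)-\Phi(k,M)=g(M,x)$. As a function of $t$, $g$ is odd. It is strictly increasing if $x>0$ and nonincreasing if $x\le0$.

The function $\Phi$ is strictly convex in $M$. If the last $q$ coordinates contain both signs, one of the moves $M\to M\pm2$ at fixed $k$ therefore increases $F$. So, up to overall sign, a fixed point lies in a class

$$\Sigma_k=\{\vec\sigma:\ \sigma_{p+1}=\dots=\sigma_n=1,\ \ M=n-2k\}.$$

On this class $F$ equals $L_k=\Phi(k,n-2k)$.

*Let $x\le0$.* For $0<k<p$,

$$L_{k-1}+L_{k+1}-2L_k=\big[\Phi(k,M+2)+\Phi(k,M-2)-2\Phi(k,M)\big]-\big[g(M+2,x)-g(M-2,x)\big]>0,$$

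so $\Sigma_k$ contains no fixed point.

For $k=p$ and $q\ge1$ we have $F=pf(t)$ with $t=M+x$. If $t<1$, flipping the last coordinate gives the larger value $pf(t-2)$. If $t\ge1$, flipping the first gives the larger value $(p-1)f(t+2)+f(t+2-2x)$. Hence the only fixed points are $\pm\vec\varepsilon$.

*Let $x>0$.* We may take $M\ge0$ at a fixed point. For $q=0$ this is a choice of overall sign. For $q\ge1$, consider $\vec\sigma\in\Sigma_k$ with $M<0$, so that $k\ge1$.

- If $M=-1$, then $L_{k-1}-L_k=q\,g(1,x)>0$.
- If $M\le-2$, two neighbours have the values $\Phi(k,M-2)$ and $\Phi(k-1,M+2)\ge\Phi(k,M+2)$. By convexity one of them exceeds $L_k$.

It remains to study $L_k$ for $x>0$ and $0\le k\le\min(p,h)$, where $h=\lfloor n/2\rfloor$.

**2°. The sequence has one peak.** We have $L_k=\mathcal L(n-2k)$, where

$$2\mathcal L(t)=p\,[f(t+x)+f(t-x)]-(t-q)\,g(t,x). \tag{2}$$

Euler's identity $tg_t+xg_x=d\,g$ gives, for $t,x>0$,

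$$\frac{2\mathcal L'(t)}{g}=(p+x)(\ln g)_x+q(\ln g)_t-(d+1). \tag{3}$$

Write $U=t+x$ and $W=t-x$. For $W\ne0$ define $\theta>0$ by $e^\theta=U/|W|$. Differentiating $g=U^d-|W|^d$, we find

$$g_t^2-\frac d{d-1}\,gg_{tt}=d^2(U|W|)^{d-2}(U-W)^2\ge0,$$

$$g_tg_x-gg_{tx}=2d\,(U|W|)^{d-1}\big[\sinh((d-1)\theta)-(d-1)\sinh\theta\big]\ge0.$$

Since $g_t>0$, it follows that

$$(\ln g)_{tt}<0,\qquad(\ln g)_{tx}\le0. \tag{4}$$

The second inequality is strict for $d>2$. By continuity, the single point $W=0$ does not affect the resulting monotonicity.

Unless $d=2$ and $q=0$, the right side of (3) strictly decreases in $t$. Thus $L_k$ strictly rises and then strictly falls, with at most two equal terms at the top. Either part may be empty. A fixed point must lie at the top. All fixed points therefore have the same value of $F$, and so all are ground states.

In the excluded case $F=(n-2x)M^2+nx^2$, which also has no spurious fixed points.

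**3°. The rebuilding points.** Fix $1\le k\le\min(p,h)$. Put $y=n-2k+1\ge1$ and $u=p-2k+1$. By (2),

$$2(L_k-L_{k-1})=C+uA-pB,$$

where

$$A=g(y+1,x)-g(y-1,x),\quad B=g(x+1,y)-g(x-1,y),\quad C=g(y+1,x)+g(y-1,x).$$

These three numbers are positive. Expanding them in the four values $f(y\pm x\pm1)$ shows that

$$\frac{C-B}{C+B}=\frac{g(x-1,y)}{g(x+1,y)},\qquad \frac{A-B}{A+B}=\frac{g(x-y,1)}{g(x+y,1)},\qquad \frac{C-A}{C+A}=\frac{g(y-1,x)}{g(y+1,x)}. \tag{5}$$

For fixed $c,z>0$, the ratio $g(x-c,z)/g(x+c,z)$ strictly increases from $-1$ to $1$ on $0<x<\infty$. For $x\le c$ this holds because $g$ is odd and increasing. For $x>c$ it follows from (4) and from $g(t,z)\sim2dz\,t^{d-1}$ as $t\to\infty$. Hence $C/B$ and $A/B$ strictly increase from $0$ to $\infty$.

The last ratio in (5) is nondecreasing by (4), and vanishes if $y=1$. Since $g$ is symmetric in its arguments, the ratio tends to $(y-1)/(y+1)$. Hence $A/C$ is nonincreasing with limit $1/y$.

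The difference $L_k-L_{k-1}$ has the sign of $R(x)-p$, where

$$R=\frac CB+u\frac AB=\frac CB\Big(1+u\frac AC\Big).$$

- If $u\ge0$, then $R$ strictly increases from $0$ to $\infty$.
- If $-y<u<0$, the last factor is nondecreasing, is at most $1$, and has a positive limit. So $R<p$ near $x=0$, and $R$ strictly increases to $\infty$ once it is positive.
- If $u\le-y$, then $R\le0$.

Thus $L_k$ overtakes $L_{k-1}$ exactly when $u+y=n+p+2-4k>0$, and it does so at a single point $x_k>0$. Outside the excluded case, item 2° gives $L_{k+1}<L_k$ at $x=x_k$. Therefore $x_k<x_{k+1}$ whenever both exist.

**4°. Orders below two.** Let $0<d<2$, let $p=n$ be even, and take $x=dn/4$. Then $\mathcal L(t)=n^{d+1}\varphi(t/n)$, where $\varphi$ is even, smooth near $0$ and independent of $n$. Moreover,

$$\mathcal L''(0)=d\,x^{d-2}\,[\,n(d-1)-2x\,]<0.$$

For large $n$, every configuration with $M=0$ is therefore a fixed point. It is spurious, because its value $nx^d$ is less than $F(\vec\varepsilon)=n(n-x)^d$.

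**5°.** Items 1°–4° prove the following.

**Theorem 1.** *Let $d>0$ be real. The Basic Model is free of spurious fixed points for all $n,p,x$ if and only if $d\ge2$.*

*Suppose $d\ge2$ and $(d,q)\ne(2,0)$, and put*

$$k_{\max}=\min\Big(p,\Big\lfloor\frac{n+p+1}4\Big\rfloor\Big).$$

*For $1\le k\le k_{\max}$ the equation $L_{k-1}=L_k$ has exactly one positive root $x_k$, and $x_1<\dots<x_{k_{\max}}$. Set $x_0=-\infty$ and $x_{k_{\max}+1}=\infty$. The set of fixed points is $\pm\Sigma_k$ for $x_k<x<x_{k+1}$. At $x=x_k$ it is the union of $\pm\Sigma_{k-1}$ and $\pm\Sigma_k$.*

For $d=2$ we get $R=x(y+u)/y$ and $x_k=py/(y+u)$, which is the formula of [1]. The count in [1] has $n+p+2$ in place of $n+p+1$ because it admits a last point $x_k$ with zero denominator.

## Generalizations of Basic Model

**1°. Binary copies with many errors.** Let $n\ge4$ and $p=n$, so that $\Sigma_r$ is the Hamming sphere of radius $r$ about the standard. Each $\vec\xi\in\Sigma_r$ is now a pattern, with weight $w(\vec\xi)=w_r\ge0$. The errors of different patterns can thus overlap. Up to a positive factor, the functional is

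$$F(\vec\sigma)=(Tw)(\vec\sigma)=2^{-n}\sum_{\vec\xi}|(\vec\xi,\vec\sigma)|^d\,w(\vec\xi). \tag{6}$$

Opposite patterns contribute equally. We therefore replace $w_r$ by $(w_r+w_{n-r})/2$ and assume $w_r=w_{n-r}$. Again $F$ takes a single value $L_k=L_{n-k}$ on $\Sigma_k$.

A *peak* of a finite sequence is a maximal run of equal terms whose neighbours, where they exist, are smaller. We shall compare the peaks of $(w_0,\dots,w_h)$ with those of $(L_0,\dots,L_h)$.

The result will be a hypercube counterpart of the theorem of Pólya and Schoenberg [9] that the kernel $\cos^{2m}(\theta/2)$ diminishes variation on the circle. For birth-and-death semigroups, which include independent flipping noise, the corresponding total positivity is due to Karlin and McGregor [10]. The operator (6) is not of that kind: for even $d$ it annihilates all monomials of degree above $d$.

**2°. The eigenvalues.** For an integer $d\ge1$ define

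$$\lambda^{(d)}_j=2^{-n}\sum_{\vec\xi}\xi_1\cdots\xi_j\,(\xi_1+\dots+\xi_n)^d .$$

For even $d$, the operator $T$ multiplies every product of $j$ distinct coordinates by $\lambda_j^{(d)}$. Clearly $\lambda_j^{(d)}=0$ for $j>d$. Multiplying $\xi_1\cdots\xi_j$ by one factor $\sum\xi_i$ gives

$$\lambda_j^{(d+1)}=j\lambda_{j-1}^{(d)}+(n-j)\lambda_{j+1}^{(d)}. \tag{7}$$

We follow the spacing of zeros through this recurrence, a device familiar from the theory of difference operators [11].

**Lemma 1.** *Let $m=\lfloor(n-1)/2\rfloor$. For every integer $d\ge1$ there is a polynomial*

$$P_d(j)=c\prod_{i=1}^m(z_i-j),\qquad c>0,\quad z_1\ge d+2,\quad z_{i+1}-z_i\ge2, \tag{8}$$

*equal to $\lambda_j^{(d)}$ for all $0\le j\le n$ with $j\equiv d\pmod 2$. Moreover, $z_i=d+2i$ whenever $d+2i\le n$.*

*Proof.* The last assertion follows from the others. Indeed, (8) gives $z_i\ge d+2i$, while $P_d$ vanishes at $d+2,\dots,d+2i$ if $d+2i\le n$. We also note a consequence:

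$$z_i<n-1\quad\Longrightarrow\quad d+2(i+1)\le n\quad\Longrightarrow\quad i<m\ \text{ and }\ z_{i+1}=z_i+2. \tag{9}$$

For $d=1$ take $z_i=2i+1$ and normalize by $P_1(1)=1$. Given $P_d$, set

$$P_{d+1}(j)=jP_d(j-1)+(n-j)P_d(j+1).$$

By (7) it has the required values. Its degree is $m$, and its leading coefficient is that of $P_d$ times $n-2m>0$. Furthermore,

$$P_{d+1}(z_i+1)=(n-1-z_i)P_d(z_i+2),\qquad P_{d+1}(z_{i+1}-1)=(z_{i+1}-1)P_d(z_{i+1}-2).$$

If $z_{i+1}=z_i+2$, then $z_i+1$ is a zero of $P_{d+1}$. If the gap is larger, then $z_i\ge n-1$ by (9). Both $z_i+2$ and $z_{i+1}-2$ then lie in $(z_i,z_{i+1})$, so the two displayed values have a nonpositive product. In either case $P_{d+1}$ has a zero in $[z_i+1,z_{i+1}-1]$.

By (9) we also have $z_m\ge n-1$. Hence $P_{d+1}(z_m+1)$ vanishes or has the sign opposite to the leading coefficient. This gives a zero in $[z_m+1,\infty)$.

These $m$ intervals lie in $[d+3,\infty)$, and consecutive ones are at distance $2$. This proves (8) for $d+1$. ∎

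**3°. A factorization.** The next lemma uses classical methods for oscillation matrices [12]. Entrywise nonnegativity of the first product in it is a theorem of Micchelli and Willoughby [13]. For a matrix $X$, let $X^{[2]}$ be the matrix of its $2\times2$ minors on consecutive rows and consecutive columns.

**Lemma 2.** *Let $J$ be a real tridiagonal $N\times N$ matrix with positive entries next to the diagonal and eigenvalues $\theta_1<\dots<\theta_N$. Let $0\le s<N$ and $\mu_1,\dots,\mu_t<\theta_1$. Then*

$$K=\prod_{i=1}^s(J-\theta_i)\prod_{i=1}^t(J-\mu_i)$$

*is a product of nonnegative, possibly rectangular, bidiagonal matrices. If $t\ge N-s-1\ge1$, all entries of $K$ and $K^{[2]}$ are positive.*

*Proof.* Conjugation by a positive diagonal matrix makes $J$ symmetric. The matrix $J-\theta_1$ is positive semidefinite. By the three-term recurrence its null vector has a nonzero last coordinate, so its proper leading blocks are positive definite.

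Cholesky factorization gives $J-\theta_1=G_1G_1^{T}$. Here $G_1$ is an $N\times(N-1)$ matrix, positive in positions $(i,i)$ and $(i+1,i)$ and zero elsewhere.

The matrix $J_1=G_1^TG_1+\theta_1$ is of the same kind as $J$, with eigenvalues $\theta_2,\dots,\theta_N$. Since $G_1^TJ=J_1G_1^T$, every polynomial $Q$ satisfies $(J-\theta_1)Q(J)=G_1Q(J_1)G_1^T$. After $s$ such steps,

$$K=G_1\cdots G_s\ \prod_{i=1}^t(J_s-\mu_i)\ G_s^T\cdots G_1^T. \tag{10}$$

Each $J_s-\mu_i$ is positive definite. It therefore equals $HH^T$, where $H$ is square and bidiagonal with both diagonals positive. This proves the first assertion.

The middle factors in (10) have size $N-s$ and three positive diagonals. A product of at least $N-s-1$ of them is entrywise positive. No $G_i$ has a zero row, so $K$ is positive.

All $2\times2$ minors of nonnegative bidiagonal matrices are nonnegative. By the Cauchy–Binet formula the same holds for their products, and $(XY)^{[2]}\ge X^{[2]}Y^{[2]}$ entrywise for such products. The matrices $G_i^{[2]}$ and $H^{[2]}$ have the same pattern of positive entries as $G_i$ and $H$, with one row and one column fewer. The preceding argument thus shows that $K^{[2]}$ is positive. ∎

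**4°. Even orders.** Let $d$ be even, and let $\vec\sigma^{(i)}$ denote $\vec\sigma$ with coordinate $i$ flipped. The operator

$$(Jw)(\vec\sigma)=\tfrac12\sum_i\big[w(\vec\sigma^{(i)})-w(\vec\sigma)\big]$$

multiplies a product of $j$ distinct coordinates by $-j$. By Lemma 1, on even functions,

$$T=c\prod_{i=1}^m(J+z_i). \tag{11}$$

Let $\chi_j$ be the elementary symmetric polynomial of degree $j$. The functions constant on each $\pm\Sigma_k$ have the basis $\chi_0,\chi_2,\dots,\chi_{2h}$. On their values $w_0,\dots,w_h$, and on the differences $\Delta w_k=w_k-w_{k-1}$, $1\le k\le h$, the operator acts by

$$2(Jw)_k=kw_{k-1}-nw_k+(n-k)w_{k+1},$$

$$2\Delta(Jw)_k=(k-1)\Delta w_{k-1}-(n+1)\Delta w_k+(n-k)\Delta w_{k+1}.$$

Here $w_{h+1}=w_h$ for odd $n$, and $w_{h+1}=w_{h-1}$ for even $n$. Both actions are tridiagonal with positive entries next to the diagonal. The first has eigenvalues $0,-2,\dots,-2h$. The second is the action modulo constants, so it has eigenvalues $-2,\dots,-2h$.

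Put $s=\max(h-d/2,0)$. By Lemma 1, the numbers $-z_1,\dots,-z_s$ are the $s$ lowest eigenvalues, and the remaining $-z_i$ lie below $-2h$. Lemma 2 therefore applies to (11) in both representations. In particular,

$$\Delta L=K\,\Delta w,$$

where $K$ is a product of nonnegative bidiagonal matrices.

*Counting peaks.* The number of peaks of $w$ equals the number of changes from $+$ to $-$ in

$$(+,\ \Delta w_1,\ \dots,\ \Delta w_h,\ -),$$

with zeros omitted. Multiplication by a nonnegative bidiagonal matrix can be done in two stages. First insert nonnegative combinations of neighbouring entries between them, and nonnegative multiples of the end entries beside them. This leaves the count unchanged. Then delete the old entries, which cannot increase it. Hence $L$ has no more peaks than $w$.

*One peak.* Let $d\ge4$, and let $w$ be nonconstant with one peak. For the differences we have $N=h$ and $t=m-s\ge h-s-1\ge1$. By Lemma 2, $K$ is positive and $K_{kr'}/K_{kr}$ strictly increases in $k$ whenever $r<r'$.

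If all nonzero $\Delta w_r$ have one sign, every $\Delta L_k$ has that sign strictly. Otherwise choose $r_0$ with $\Delta w_r\ge0$ for $r\le r_0$ and $\Delta w_r\le0$ for $r>r_0$. Then

$$\frac{\Delta L_k}{K_{kr_0}}=\sum_r\frac{K_{kr}}{K_{kr_0}}\,\Delta w_r$$

strictly decreases in $k$. In both cases $L_k$ strictly rises and then strictly falls, with at most two equal top terms and with either part possibly empty.

*Moving the sphere.* Training on $\Sigma_r$, $r\le h$, gives column $r$ of the matrix $(T_{kr})$ of the action on values, up to a positive factor. The $2\times2$ minors of this matrix are nonnegative.

Suppose $r<r'$ and $k<k'$, where $k'$ maximizes column $r$ and $k$ maximizes column $r'$. Then

$$T_{kr}T_{k'r'}\ge T_{k'r}T_{kr'}>0,$$

which forces both indices to maximize both columns. So the least and the greatest maximizing index are nondecreasing in $r$.

**5°. All other orders.** Suppose $d>0$ is not an even integer, and let $n>d$ be even. The eigenvalues of $T$ are now $\lambda_j=\mathbb E\,[\xi_1\cdots\xi_j|M|^d]$, where $\vec\xi$ is uniform and $M=\sum\xi_i$.

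Fix an even $j>d+1$. Parseval's identity gives $\binom nj\lambda_j^2\le\mathbb E|M|^{2d}=O(n^d)$. Hence $\lambda_j=o(n^{-1/2})$.

Let $Q$ consist of the Taylor terms of the cosine of degree less than $d$. The following integral converges, and by scaling

$$\int_0^\infty\frac{\cos t\theta-Q(t\theta)}{\theta^{d+1}}\,d\theta=c_d|t|^d .$$

Put $t=M$, multiply by $\xi_1\cdots\xi_n$ and average. The polynomial contributes nothing, and we obtain

$$|c_d\lambda_n|=\int_0^\infty\frac{\sin^n\theta}{\theta^{d+1}}\,d\theta\ge c'_d\,n^{-1/2},\qquad c'_d>0.$$

The bound comes from the interval $|\theta-\pi/2|\le n^{-1/2}$. Thus $|\lambda_n|>|\lambda_j|$ for large even $n$.

On $\Sigma_k$ the function $\chi_j$ is a polynomial of degree $j$ in $k$, and $\chi_n=(-1)^k$. The differences of $\chi_j$ have at most $j-1$ zeros and at most $j-1$ changes of sign. So for small $\delta>0$ the sequence $w=\chi_j+\delta\chi_n$ has at most $2j$ peaks.

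On the other hand, $\lambda_n^{-2i}T^{2i}w\to\delta\chi_n$ as $i\to\infty$. Hence $T^{2i}w$ eventually has more than $n/4$ peaks. For large $n$, some application of $T$ must increase their number. Adding a constant makes the weights at that step nonnegative and changes no peaks.

**6°.** Items 2°–5° prove our principal result.

**Theorem 2.** *Consider the functional (6) with $n\ge4$ and real $d>0$.*

*(a) The sequence $(L_0,\dots,L_h)$ has no more peaks than $(w_0,\dots,w_h)$, for every $n$ and all weights, if and only if $d$ is an even integer.*

*(b) Let $d\ge4$ be even, and let $(w_0,\dots,w_h)$ be nonconstant with one peak. Then every fixed point is a ground state. The fixed points fill one class $\pm\Sigma_k$, $k\le h$, or two consecutive classes.*

*(c) Let $d$ be even, and let the patterns be the vectors of $\Sigma_r$, $r\le h$. The least and the greatest $k\le h$ for which $\Sigma_k$ consists of ground states are nondecreasing in $r$.*

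Part (b) covers every shell $r_1\le r\le r_2<n/2$, including spheres and balls. Constant weights give a constant $F$, and $d=2$ gives an affine function of $M^2$. Neither of these cases has spurious fixed points.

**7°. Several real errors.** Let the patterns be $\vec\varepsilon-(v_{\pi(1)},\dots,v_{\pi(p)},0,\dots,0)$, where $v$ is any real vector and $\pi$ runs over all permutations.

*The exponential network $f(t)=e^{\beta t}$, $\beta>0$, of [14] has no spurious fixed points for any $v$.* Since $f$ increases, a fixed point lies in some $\Sigma_k$. There $F$ is a positive constant times

$$\binom pk^{-1}\chi_k\big(e^{2\beta(v_1-1)},\dots,e^{2\beta(v_p-1)}\big).$$

Newton's inequalities state that this positive sequence is log-concave in $k$. Its local maxima are therefore global.

*The same statement fails for $f(t)=|t|^d$ at every $d>2$.* Take $p=n$ even, $\nu=2/(3d+1)$ and $v=(x,x,0,\dots,0)$ with $x=n/(2\nu)$. Count the pairs of coordinates of each sign type. After normalization, $F$ is an even function of $\mu=M/n$ that converges in $C^2[-1,1]$ to

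$$\varphi(\mu)=(1+\mu)^2(1-\nu\mu)^d+(1-\mu)^2(1+\nu\mu)^d+2(1-\mu^2)|\nu\mu|^d .$$

We have

$$\varphi''(0)=\frac{4(1-d^2)}{(3d+1)^2}<0,\qquad \varphi(1)=4\Big(\frac{3d-1}{3d+1}\Big)^d\ge\frac{100}{49}>\varphi(0)=2.$$

For large $n$ the configurations with $M=0$ are spurious fixed points. Thus Theorems 1 and 2 have no common extension to several errors of arbitrary size.

## Consequences and Interpretations

**1°.** $\boxed{\text{In the Basic Model, }k_{\max}\text{ does not depend on }d.}$

The order changes only the positions of the rebuilding points. For fixed $p,d,x$ and $n\to\infty$ we have $L_k-L_{k-1}=2d\,n^{d-1}(x-p)+O(n^{d-2})$. So $x_k\to p$, and the limiting tolerance found in [1] holds at every order $d\ge2$.

In the remaining items $d$ is even, the patterns are the vectors of $\Sigma_r$, and $a=n-2r\ge0$.

**2°.** $\boxed{2na^d>(n+a)(a-2)^d+(n-a)(a+2)^d.}$

This inequality says that $L_0>L_1$. By Theorem 2 and the remark after it, the inequality is necessary and sufficient for $\pm\vec\varepsilon$ to be the *only* fixed points. By part (c), the radii that satisfy it form an interval starting at $r=0$.

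For fixed $d$ and $a$ of order $\sqrt n$, the left side minus the right side is $4d\,a^{d-2}[a^2-(d-1)n+O(1)]$. The largest admissible number of errors is therefore

$$r=\frac n2-\Big(\frac12+o(1)\Big)\sqrt{(d-1)n}.$$

Now let $d/n\to\gamma>0$ and $a/n\to\mu\in(0,1)$. The right side divided by the left tends to $\cosh(2\gamma/\mu)-\mu\sinh(2\gamma/\mu)$. So for large $n$ the network has only the fixed points $\pm\vec\varepsilon$ if $\gamma<\mu\operatorname{artanh}\mu$. The standard is unstable if $\gamma>\mu\operatorname{artanh}\mu$.

**3°.** $\boxed{\text{From any start, at most }\lfloor n/2\rfloor\text{ improving flips lead to a ground state.}}$

Along an improving path $k$ cannot reverse direction. Since $L_k=L_{n-k}$, it cannot cross $n/2$ either. The path stops at a fixed point, which is a ground state. This holds for every rule of choosing the improving flips.

**4°.** $\boxed{\text{For fixed }d\text{, polynomially many random examples suffice.}}$

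Let $d\le n$, and train on $N\ge4n^{4d+1}$ independent uniform vectors from $\Sigma_r$. With probability at least $1-e^{-n}$, every fixed point is a ground state of the network trained on the whole sphere.

Indeed, a product of $j$ distinct coordinates has mean $\chi_j/\binom nj$ on $\Sigma_r$. So the mean of $(\vec\xi,\vec\sigma)^d$ is an integer divided by $n(n-1)\cdots(n-d+1)$, and distinct means differ by at least $n^{-d}$.

By Hoeffding's inequality, all $2^n$ empirical means have error below $n^{-d}/2$, except with probability at most $2^{n+1}e^{-2n}\le e^{-n}$. Every improving flip then remains improving. We make no claim that this sample size is optimal.
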